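# The consistency strength of derived topologies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bagaria and Cody showed that $\Pi^1_\xi$-indescribability produces nonisolated points in the derived topology $\tau_{\xi+1}$. We show that at finite levels this hypothesis is far too strong. The nondiscreteness of $\tau_3,\tau_4,\dots,\tau_\omega$ is equiconsistent with a weakly compact cardinal of order $\omega,\omega^\omega,\dots,\varepsilon_0$, respectively. All of these are weaker than one $\Pi^1_2$-indescribable cardinal. In contrast, at cofinally many infinite levels, including Cody's diagonal levels, we prove in ZFC that regular nonisolated points have the full degree of indescribability in $L$.

## 1. Introduction

Let $\tau_0$ be the interval topology on an ordinal. Bagaria's topology $\tau_\xi$ is generated by $\tau_0$ and all sets $d_\zeta A$ with $\zeta<\xi$, where $d_\zeta A$ is the set of $\tau_\zeta$-limit points of $A$. Its nonisolated points are the $\xi$-s-reflecting ordinals [B].

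For regular uncountable $\mu$, Cody [C] continued the sequence $\langle\tau_\xi:\xi<\mu\rangle$ on $\mu$ diagonally to length $\mu^+$. We recall the definition in Section 5. Write $f_\xi$ for the $\xi$-th canonical function on $\mu$. His main theorem [C, Corollary 6.19 and its proof] is:

> If $\xi<\mu^+$ and $S_\xi=\{\alpha<\mu:\alpha\text{ is }\Pi^1_{f_\xi(\alpha)}\text{-indescribable}\}$ is stationary, then stationarily many points are nonisolated in $(\mu,\tau_{\xi+1})$.

This extends Bagaria's theorem that a $\Pi^1_\xi$-indescribable $\kappa>\xi$ is nonisolated in $\tau_{\xi+1}$.

### Previous results

* If $V=L$, indescribability is necessary for regular cardinals. This is due to Jensen [J] for $\xi=1$, Bagaria–Magidor–Sakai [BMS] for finite $\xi$, Bagaria [B] and Brickhill–Welch [BW] for $\xi<\kappa$, and Bagaria–Cody [BC] for $\xi<\kappa^+$.
* In ZFC, Magidor [M] proved that a regular $\tau_2$-nonisolated cardinal is weakly compact in $L$. Brickhill and Welch [BW] extended this to higher levels, assuming normality of the generalized club filters.
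* For the non-simultaneous variant of higher reflection, Bagaria, Magidor and Mancilla [BMM], extending Mekler–Shelah [MS], lowered the upper bound from a $\Pi^1_\xi$-indescribable to a $\xi$-reflection cardinal in $L$, for successor $\xi$.

To my knowledge, the consistency strength of the nondiscreteness of $\tau_\xi$ was not known for any $\xi\ge3$.

### New results

A set $Z\subseteq\kappa$ is *weakly compact* if $\kappa$ is inaccessible and $Z$ is $\Pi^1_1$-indescribable in $\kappa$. Recursively, put $\alpha\in K_\gamma$ if $K_\beta\cap\alpha$ is weakly compact in $\alpha$ for all $\beta<\gamma$. The *order* $o(\alpha)$ is the largest $\gamma$ with $\alpha\in K_\gamma$. Thus $o(\alpha)\geq1$ means that $\alpha$ is weakly compact. Since weak compactness of a set is $\Pi^1_2$, a $\Pi^1_2$-indescribable $\kappa$ has $o(\kappa)=\kappa$.

Let $\rho_n(\alpha)$ be the Cantor–Bendixson rank of $\alpha$ in $\tau_n$. Put $\ell(\beta+\omega^\delta)=\delta$ and $\ell(0)=0$. Put $e_0=1$ and $e_{n+1}=\omega^{e_n}$, so that $\sup_n e_n=\varepsilon_0$.

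**Theorem A.** Assume GCH and let $\mu$ be a cardinal. There is a cofinality-preserving forcing extension in which
$$\rho_{n+2}(\kappa)=\ell^{\,n}\big(o^V(\kappa)\big)$$
for every Mahlo $\kappa\le\mu$ and every $n<\omega$.

**Theorem B.** For each $n<\omega$, the statement "$\tau_{n+2}$ is nondiscrete on some ordinal" is equiconsistent with "there is $\kappa$ with $o(\kappa)\ge e_n$". The same holds for $\tau_\omega$ and $\varepsilon_0$.

Call $\xi$ *exact* if it is a nonzero multiple of $\omega^2$, or if $\xi=\lambda+1$ with $\operatorname{cf}\lambda=\omega$.

**Theorem C (ZFC).** Let $\xi$ be exact.

1. A regular cardinal that is nonisolated in Bagaria's $\tau_{\xi+1}$ is $\Pi^1_\xi$-indescribable in $L$.
2. Let $\mu$ be regular uncountable with $\mu\le\xi<(\mu^+)^L$. For all $\alpha$ in some club of $\mu$, if $\alpha$ is nonisolated in $(\mu,\tau_{\xi+1})$, then $\alpha$ is $\Pi^1_{f_\xi(\alpha)}$-indescribable in $L$.

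**Corollary D.** If the conclusion of Cody's theorem holds at $\mu$ for all $\xi<\mu^+$, then in $L$ its hypothesis holds at $\mu$ for all $\xi<(\mu^+)^L$. So the existence of such a $\mu$ is equiconsistent with the existence of a regular $\mu$ at which every $S_\xi$ is stationary.

For example:

| Nondiscrete topology | Exact consistency strength |
|---|---|
| $\tau_2$ (Magidor) | weakly compact |
| $\tau_3$ | weakly compact of order $\omega$ |
| $\tau_4$ | weakly compact of order $\omega^\omega$ |
| $\tau_\omega$ | weakly compact of order $\varepsilon_0$ |
| $\tau_{\omega+2}$ | $\Pi^1_{\omega+1}$-indescribable |
| $\tau_{\omega^2+1}$ | $\Pi^1_{\omega^2}$-indescribable |

Theorem A also shows that the normality assumption in [BW] cannot simply be dropped. The least cardinal of order $\omega$ in $L$ is not $3$-s-reflecting there, but becomes so in an extension. I do not determine the strength for $\tau_{\xi+1}$ when $\xi$ is infinite and not exact.

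The forcing uses Hellsten's 1-club shooting [H] and Kunen's idea of resurrecting weak compactness [K]. Obtaining finite simultaneous reflection from a directed family of resurrections is in the spirit of Hayut and Lambie-Hanson [HL]. The role of $\ell$ comes from Beklemishev and Gabelaia [BG]. The lower bounds use coherence of $<_L$-least witnesses, as in [J, M, BMS, BW], with an ultrafilter argument replacing normality.

## 2. Preliminaries

Whether $\alpha\in d_\xi A$ depends on $A$ only through $A\cap\alpha$. Let $\mathcal F_\xi(\alpha)$ be the filter on $\alpha$ generated by the traces of the $\tau_\xi$-neighbourhoods of $\alpha$. It is improper exactly when $\alpha$ is isolated, and $\alpha\in d_\xi A$ exactly when $A$ is $\mathcal F_\xi(\alpha)$-positive. When discussing a filter on $\alpha$, we tacitly intersect sets with $\alpha$.

We have
$$d_\xi d_\xi A\subseteq d_\xi A=d_\xi(A\setminus d_\xi A).\tag{1}$$
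The equality holds because, for open $O$, the least point of $O\cap A$ is not in $d_\xi A$.

Recall that $d_1A$ is the set of $\alpha$ of uncountable cofinality in which $A$ is stationary. Let $I$ be the class of inaccessibles. Then $d_1I\subseteq I$ is the class of Mahlo cardinals, which is therefore $\tau_2$-open.

The set $\{\rho_n<\gamma\}$ is $\tau_n$-open. The set
$$\{\rho_n>\gamma\}=d_n\{\rho_n\ge\gamma\}=d_n\{\rho_n=\gamma\}\tag{2}$$
is $\tau_{n+1}$-open.

**Lemma 2.1.** The following hold for Bagaria's topologies.

(a) If $\mathcal F_{m+1}(\alpha)$ is proper and contains $X$, there is $Y\subseteq\alpha$ with $\alpha\in d_mY$ and $d_mY\cap\alpha\subseteq X$.

(b) $\rho_{n+1}(\alpha)\le\ell(\rho_n(\alpha))$.

(c) If $\zeta\geq1$ and $\alpha$ is nonisolated in $\tau_\zeta$, then so is $\operatorname{cf}\alpha$, and $\operatorname{cf}\alpha\ge\zeta$.

*Proof.* (a) Take $Y\subseteq X$ in $\mathcal F_{m+1}(\alpha)$ that is a finite intersection of a tail and sets $d_lA$ with $l\le m$. It is $\tau_m$-closed in $\alpha$ and $\mathcal F_m(\alpha)$-positive.

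(b) Induct on $\alpha$. The case $\rho_n(\alpha)=0$ is trivial. If $\rho_n(\alpha)=\beta+\omega^\delta$, then $\{\beta<\rho_n<\beta+\omega^\delta\}\in\mathcal F_{n+1}(\alpha)$. Below $\alpha$, on this set, we have $\rho_{n+1}\le\ell\rho_n<\delta$.

(c) The first assertion is in [BW, §2.1]. Let $D$ be a club in $\alpha$ of type $\operatorname{cf}\alpha$, so $\alpha\in d_\zeta D$. If $\beta\in d_\zeta D$, then $D\cap d_\eta D\cap\beta\neq\emptyset$ for every $\eta<\zeta$. By induction on $\zeta$, this gives $\operatorname{ot}(D\cap\beta)\ge\zeta$. ∎

The non-weakly-compact subsets of $\kappa$ form a possibly improper ideal. It contains $\kappa\setminus d_1S$ for each stationary $S$. The next lemma is essentially due to Sun [S].

**Lemma 2.2.** If the $\tau_2$-closure of $A$ in $\kappa$ is weakly compact, then so is $A$.

*Proof.* Let $\varphi$ be a $\Pi^1_1$ statement true in $V_\kappa$. The set $S$ of inaccessibles to which it reflects is stationary. If $\varphi$ fails at an inaccessible $\alpha$, it fails on a club in $\alpha$. Hence $d_1S\cap\kappa\subseteq S$. The $\tau_2$-open set $d_1S$ meets the closure of $A$, so it meets $A$. ∎

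A poset is *$\kappa$-strategically closed* if player II, moving at even and limit stages, has a strategy for continuing a descending sequence through all stages below $\kappa$.

**Lemma 2.3.** For inaccessible $\kappa$, such a poset adds no sequences of length $<\kappa$ and preserves $\Pi^1_1$ statements over $V_\kappa$. In particular, it preserves stationary subsets of $\kappa$.

*Proof.* The first assertion is standard. Suppose a condition forces that $\dot B\subseteq V_\kappa$ is a counterexample to a $\Pi^1_1$ statement. Along a run of length $\kappa$, decide $\dot B$ and Skolem functions for the resulting first-order structure. This produces a counterexample in the ground model. ∎

We use two more standard facts about inaccessible $\kappa$. See [Cu] for background.

* Every atomless $\kappa$-closed poset of size $\kappa$ is equivalent to Cohen forcing $\operatorname{Add}(\kappa,1)$.
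* If $\mathbb Q\subseteq V_\kappa$ adds no bounded subsets of $\kappa$, then "$q$ forces $V_\kappa\models\varphi$" is $\Pi^1_1$ whenever $\varphi$ is, uniformly in $\kappa$. Indeed, subsets of $V_\kappa$ have names contained in $V_\kappa\times\mathbb Q$, and forcing a first-order statement about them is first-order.

## 3. The forcing at one cardinal

### 3.1. Shooting 1-clubs

For a partial function $c$ from ordinals to $2$, put $\operatorname{supp}c=\{\delta\in I:c(\delta)=1\}$. For inaccessible $\kappa$ and $X\subseteq\kappa$, let $\mathbb C_\kappa(X)$ consist of all $c:\gamma+1\to2$, with $\gamma<\kappa$, such that
$$d_1(\operatorname{supp}c)\subseteq\operatorname{supp}c\subseteq X.$$
Order it by extension.

A condition can always be extended by zeros. Suppose $g:\delta\to2$ is a union of conditions and $\delta<\kappa$ is a limit. Then $g^\frown0$ is a condition if $\delta\notin d_1(\operatorname{supp}g)$, and $g^\frown1$ is a condition if $\delta\in X\cap I$. We record four properties.

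* The poset is $\kappa$-strategically closed: II ends each move with a new $0$.
* Cones below conditions of equal length are isomorphic. So statements with ground-model parameters do not depend on the generic.
* $\mathbb C_\kappa(\emptyset)$ is Cohen forcing, after deleting the inaccessible coordinates.
* The support $C$ of the generic function satisfies $d_1C\cap\kappa\subseteq C\subseteq X$. If $X\cap I$ is stationary, then so is $C$.

For the last assertion, play a run of length $\kappa$ deciding ever larger elements of a given club name. For some $\delta\in X\cap I$, the first $\delta$ moves have lengths cofinal in $\delta$ and force the club to be unbounded in $\delta$. Append $1$ to their union.

For Mahlo $\alpha$, consider the following principle, which depends only on $V_{\alpha+1}$.

> $(*)_\alpha$: If $X=\emptyset$, or $X\in\mathcal F_2(\alpha)$ is $\tau_2$-open, then every $\Sigma^1_2$ statement over $V_\alpha$ with ground-model parameters that is forced by $\mathbb C_\alpha(X)$ is true.

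**Lemma 3.1.** Suppose $(*)_\alpha$ holds for all Mahlo $\alpha<\kappa$, and $Z\subseteq\kappa$ is weakly compact.

(a) If $Z\subseteq X\subseteq\kappa$ and $X$ is $\tau_2$-open, then $Z$ remains weakly compact after forcing with $\mathbb C_\kappa(X)$.

(b) Let $Y_\alpha\subseteq\alpha$ be given for $\alpha<\kappa$, and let $Y\subseteq\kappa$ be Cohen generic. Then
$$\{\alpha\in Z:\alpha\notin d_2(Y\mathbin\triangle Y_\alpha)\}$$
is weakly compact in $V[Y]$. In particular, so is $Z$.

*Proof.* Let $\mathbb Q$ be the forcing in question, with Cohen conditions taken to be functions $\gamma+1\to2$. Suppose $c$ forces a $\Pi^1_1$ statement $\varphi(\dot B)$ over $V_\kappa$. Put
$$B^+=\{(x,q):q\Vdash x\in\dot B\},\qquad B^-=\{(x,q):q\Vdash x\notin\dot B\},$$
where $x$ ranges over $V_\kappa$. Let $\psi(g)$ be the $\Pi^1_1$ statement, in the parameters $c,\mathbb Q,B^\pm$, saying that:

* $g$ maps the ordinals to $2$, extends $c$, and is a union of conditions;
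* for every $x$ there is $q\subseteq g$ with $(x,q)\in B^+\cup B^-$;
* $\varphi$ holds of $\{x:\exists q\subseteq g\ (x,q)\in B^+\}$.

Then $c$ forces $\psi$ of the generic function. By weak compactness, there is a Mahlo $\alpha\in Z$ such that $c$ forces, in $\mathbb Q\cap V_\alpha$, that the generic function satisfies $\psi$ over $V_\alpha$. If $g:\alpha\to2$ in $V$ satisfies $\psi$ over $V_\alpha$, then any condition extending $g$ forces that $\varphi(\dot B)$ reflects to $\alpha$.

In (a), $X\cap\alpha$ is open and belongs to $\mathcal F_2(\alpha)$. So $(*)_\alpha$ supplies such a $g$, and $g^\frown1$ is a condition. Density finishes the proof.

In (b), let $E_g$ be the set where $g$ agrees with the characteristic function of $Y_\alpha$. Consider adding a Cohen function $g:\alpha\to2$ below $c$ and then forcing with $\mathbb C_\alpha(E_g)$. The pairs of conditions of equal length form a dense subset of this iteration. This subset is $\alpha$-closed: at a limit $\delta$, make the first coordinate agree with $Y_\alpha$ and give the second the value $1$. So the iteration is equivalent to $\mathbb C_\alpha(\emptyset)$.

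Since $\alpha$ is Mahlo, $E_g\cap I$ is stationary by genericity. By Lemma 2.3, the second step preserves $\psi(g)$. Hence the iteration forces the $\Sigma^1_2$ statement
$$\exists g\,\exists C\ \big(\psi(g),\ C\text{ is stationary in }\alpha,\ d_1C\cap\alpha\subseteq E_g\big).$$
By $(*)_\alpha$, there are such $g,C$ in $V$. Since $d_1C\in\mathcal F_2(\alpha)$, the condition $g^\frown0$ also forces $\alpha\notin d_2(\dot Y\mathbin\triangle Y_\alpha)$. ∎

### 3.2. A point-finite iteration

Work in a model $W$ where $\kappa$ is Mahlo and $2^\kappa=\kappa^+$. We define $\mathbb P_\eta$ for $\eta\le\kappa^+$ from $\mathbb P_\nu$-names $\dot X_\nu$ for subsets of $\kappa$, to be chosen later.

A condition $p\in\mathbb P_\eta$ consists of a height $\gamma_p<\kappa$, a set $s_p\in[\eta]^{<\kappa}$, and *columns* $p(\nu):\gamma_p+1\to2$ for $\nu\in s_p$, such that
$$p{\restriction}\nu\Vdash p(\nu)\in\mathbb C_\kappa(\dot X_\nu).$$
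Here $p{\restriction}\nu\in\mathbb P_\nu$ keeps the height and the columns below $\nu$. Put $q\le p$ if $\gamma_q\geq\gamma_p$, $s_q\supseteq s_p$, the columns of $q$ extend those of $p$, and
$$\{\nu\in s_p:\delta\in\operatorname{supp}q(\nu)\}\text{ is finite for every }\delta\in(\gamma_p,\gamma_q].\tag{3}$$
Write $G_\eta$ for the generic and $C_\nu$ for the support of the $\nu$-th generic column.

**Lemma 3.2.** Let $\nu<\eta\le\kappa^+$.

(a) $\mathbb P_\nu$ is a complete suborder of $\mathbb P_\eta$, and $\mathbb P_{\nu+1}$ is equivalent to $\mathbb P_\nu*\mathbb C_\kappa(\dot X_\nu)$.

(b) $\mathbb P_\eta$ is $\kappa^+$-c.c.

(c) $\mathbb P_\eta$ and $\mathbb P_\eta/G_\nu$ are $\kappa$-strategically closed.

*Proof.* (a) Given $r\le p{\restriction}\nu$, combine $r$ with the remaining columns of $p$, padded by zeros. This gives a common extension of $r$ and $p$. A single column does not affect (3), which gives the second assertion.

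(b) Conditions of equal height that agree on common columns have their union as a common extension. Apply the $\Delta$-system lemma.

(c) We first apply the following argument with $\nu=0$, which treats $\mathbb P_\eta$ itself. For general $\nu$, that case shows that short sequences of conditions lie in $W$ and that $G_\nu$ is $\kappa$-directed.

Let $\langle p_j\rangle$ be a descending sequence in $\mathbb P_\eta/G_\nu$ of length $<\kappa$, with heights having supremum $\delta$. Choose $r\in G_\nu$ below all $p_j{\restriction}\nu$. Combine $r$ with the unions of the columns of index at least $\nu$, padded by zeros. Call this a *zero extension*. By induction on the column index, it is a condition below every $p_j$, provided none of these unions has stationary support in $\delta$. Requirement (3) holds because it holds separately for the indices below $\nu$ and those at least $\nu$.

Player II increases the height at successor moves and plays zero extensions at limits. If $\operatorname{cf}\delta>\omega$, the suprema from earlier limit stages form a club in $\delta$. Each column of index at least $\nu$ is eventually zero on this club. So the proviso always holds. ∎

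Thus every subset of $V_\kappa$ in $W[G_{\kappa^+}]$ appears in some $W[G_\eta]$ with $\eta<\kappa^+$. There are only $\kappa^+$ nice names for such sets, so the usual bookkeeping is available.

**Lemma 3.3.** Suppose $X_\eta=X$ for cofinally many $\eta<\kappa^+$. Then, in $W[G_{\kappa^+}]$, every $\Sigma^1_2$ statement over $V_\kappa$ forced by $\mathbb C_\kappa(X)$ is true.

*Proof.* Suppose $\mathbb C_\kappa(X)$ forces $\varphi(\dot B)$, where $\varphi$ is $\Pi^1_1$ and $\dot B\subseteq V_\kappa$. Choose $\eta$ with $X_\eta=X$ such that $W[G_\eta]$ contains $\dot B$ and the parameters. The forcing assertion is $\Pi^1_1$, so it holds in $W[G_\eta]$. Hence $W[G_{\eta+1}]$ contains a witness. It remains a witness by Lemmas 2.3 and 3.2(c). ∎

### 3.3. Destroying all but finitely many of the generic sets

For $\eta<\kappa^+$ and $a\subseteq\eta$, work in $W[G_\eta]$. Let $\mathbb T_a$ be the $<\kappa$-support product, over $\nu\in a$, of the posets of nonempty closed bounded subsets of $\kappa\setminus C_\nu$, ordered by end-extension.

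Any two conditions extend to conditions with the same domain and the same maxima, and these have isomorphic cones. So $\mathbb T_a$ decides every statement with parameters in $W[G_\eta]$.

For finite $i\subseteq\eta$, let $W_{\eta,i}$ denote a $\mathbb T_{\eta\setminus i}$-generic extension of $W[G_\eta]$.

**Lemma 3.4.** For $\nu<\eta<\kappa^+$, the forcing $(\mathbb P_\eta/G_\nu)*\dot{\mathbb T}_{[\nu,\eta)}$ is equivalent to $\operatorname{Add}(\kappa,1)$ in $W[G_\nu]$.

*Proof.* Consider the pairs $(p,t)$ with $t\in W$, $\operatorname{dom}t=s_p\setminus\nu$, and each $t(\nu')$ a closed set with maximum $\gamma_p$, disjoint from $\operatorname{supp}p(\nu')$. They form a dense atomless set of size $\kappa$.

Take a descending sequence of such pairs, of length $<\kappa$, whose heights have supremum $\delta$. The second coordinates witness that a zero extension $q$ of the first coordinates is a condition. Take the coordinatewise union of the second coordinates and add $\delta$ and $\gamma_q$ to each. This gives a lower bound, so the dense set is $\kappa$-closed. ∎

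Taking $\nu=0$ shows that no $W_{\eta,i}$ has new sequences of length $<\kappa$. All these models therefore have the same $V_\kappa$ and compute derived sets below $\kappa$ in the same way.

For the rest of this section, assume $(*)_\alpha$ for all Mahlo $\alpha<\kappa$. Call a set $Z\subseteq\kappa$ in $W[G_\eta]$ *$\eta$-large* if every finite subset of $\eta$ is contained in a finite $i\subseteq\eta$ such that $Z$ is weakly compact in $W_{\eta,i}$.

**Lemma 3.5.** Let $\eta<\kappa^+$.

(a) The sets that are not $\eta$-large form a possibly improper ideal, closed under $\tau_2$-closure in $\kappa$.

(b) If $S\subseteq\kappa$ is stationary in $W[G_\eta]$, then $\kappa\setminus d_1S$ is not $\eta$-large.

(c) If $\eta$ is a limit and $Z$ is $\nu$-large for all sufficiently large $\nu<\eta$, then $Z$ is $\eta$-large.

(d) If $X_\eta$ is $\tau_2$-open and $Z\subseteq X_\eta$ is $\eta$-large, then $Z$ is $(\eta+1)$-large.

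(e) Suppose $X_\eta=\emptyset$, and let $Y$ be the Cohen set added at stage $\eta$. If $Z$ is $\eta$-large and $\langle Y_\alpha\subseteq\alpha:\alpha<\kappa\rangle\in W[G_\eta]$, then $\{\alpha\in Z:\alpha\notin d_2(Y\mathbin\triangle Y_\alpha)\}$ is $(\eta+1)$-large.

*Proof.* Part (a) follows from Lemma 2.2 and the directedness of $[\eta]^{<\omega}$.

For (c), a given finite subset of $\eta$ lies in a sufficiently large $\nu<\eta$. Enlarge it to a finite $i\subseteq\nu$ with $Z$ weakly compact in $W_{\nu,i}$. By Lemma 3.4 and the product lemma, $W_{\eta,i}$ is a Cohen extension of $W_{\nu,i}$. Apply Lemma 3.1(b).

For (d) and (e), the product lemma shows that $W_{\eta+1,i\cup\{\eta\}}$ is a $\mathbb C_\kappa(X_\eta)$-extension of $W_{\eta,i}$. Apply Lemma 3.1 in $W_{\eta,i}$.

For (b), it suffices to find a finite $i$ such that $\mathbb T_{\eta\setminus i}$ preserves the stationarity of $S$. Then so does each factor $\mathbb T_{\eta\setminus i'}$ with $i'\supseteq i$, and $\kappa\setminus d_1S$ is not weakly compact in $W_{\eta,i'}$.

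Fix an injection $b:\eta\to\kappa$ in $W$, and put $a_\alpha=b^{-1}[\alpha]$. For $\beta<\kappa$, choose $p_\beta\in G_\eta$ with $a_\beta\subseteq s_{p_\beta}$. For club many limit $\alpha$, we have $\gamma_{p_\beta}<\alpha$ for all $\beta<\alpha$. For such $\alpha$, (3) shows that
$$i_\alpha=\{\nu\in a_\alpha:\alpha\in C_\nu\}$$
meets each $a_\beta$, $\beta<\alpha$, in a finite set. Since $i_\alpha$ is empty unless $\alpha$ is inaccessible, it is finite. By Fodor's lemma, shrink $S$ so that $i_\alpha=i$ for all $\alpha\in S$.

Use $b$ to regard $\mathbb T_{\eta\setminus i}$ as a subset of $V_\kappa$. Suppose $t$ forces that $\dot D$ is club. There is a club $E$ of strong limit cardinals $\alpha$ with $t\in V_\alpha$ and the following property. For every $\beta<\alpha$, each $u\le t$ in $V_\alpha$ has an extension in $V_\alpha$ whose coordinates all have maximum above $\beta$, and which forces an ordinal in $(\beta,\alpha)$ into $\dot D$.

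Choose $\alpha\in S$ that is a limit point of $E$, and put $\lambda=\operatorname{cf}\alpha$. There is an increasing continuous sequence $\langle\alpha_j:j\le\lambda\rangle$ in $E$, ending at $\alpha$, such that
$$\alpha_j\notin C_\nu\quad\text{for all limit }j\le\lambda\text{ and all }\nu\in a_{\alpha_j}\setminus i.\tag{4}$$
If $\alpha$ is singular, start above $\lambda$, so that all limit terms are singular. If $\alpha$ is regular, then for $\nu\in a_\alpha\setminus i$ we have $\alpha\notin C_\nu$, so $C_\nu\cap\alpha$ is nonstationary. In this case use a diagonal intersection of clubs.

Build a descending sequence from $t_0=t$. Obtain $t_{j+1}\in V_{\alpha_{j+1}}$ from the property of $E$, with $\beta=\alpha_j$. At a limit $j$, take coordinatewise unions and add $\alpha_j$ to each coordinate. This is a condition by (4), and it lies in $V_{\alpha_{j+1}}$ if $j<\lambda$. Finally, $t_\lambda$ forces $\alpha\in S\cap\dot D$. ∎

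### 3.4. Choosing the iterands

Fix $N$ with $2\le N\le\omega$. For $Z\subseteq\kappa$ and $2\le k<N$, put
$$Z^{k,0}=Z,\qquad Z^{k,r+1}=Z\cap d_k(Z^{k,r}).$$
An ultrafilter $U$ on $\kappa$ is *reflexive* if $A\in U$ implies $d_kA\in U$ for $2\le k<N$. Such an ultrafilter is closed under $Z\mapsto Z^{k,r}$.

A filter is *$\eta$-good* if each of its members $Z$, and each associated $Z^{k,r}$, is $\eta$-large.

**Lemma 3.6.** In $W[G_\eta]$, every $\eta$-good filter extends to a reflexive ultrafilter consisting of $\eta$-large sets.

*Proof.* We first claim that if $D_0,\dots,D_{r-1}$ are $\tau_k$-discrete, then $Z^{k,r}$ lies in the $\tau_k$-closure of $Z\setminus\bigcup_{l<r}D_l$.

The case $r=0$ is trivial. For the inductive step, let $\alpha\in Z^{k,r+1}$ and let $O$ be an open neighbourhood of $\alpha$. If $\alpha$ lies in no $D_l$, we are done. Otherwise, say $\alpha\in D_r$, and shrink $O$ so that $O\cap\alpha$ misses $D_r$. The open set $O\cap\alpha$ meets $Z^{k,r}$. By induction it meets $Z\setminus\bigcup_{l<r}D_l$, which proves the claim.

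Now let $Z$ belong to the filter, and let $D_l=A_l\setminus d_{k_l}A_l$ for $l<r$, with $2\le k_l<N$. These sets are $\tau_k$-discrete for $k=\max_l k_l$. The claim and Lemma 3.5(a) show that $Z\setminus\bigcup_lD_l$ is $\eta$-large. Hence the filter extends to an ultrafilter avoiding all non-large sets and all sets $A\setminus d_kA$ with $2\le k<N$. This ultrafilter is reflexive. ∎

**Proposition 3.7.** Let $\mathcal H\in W$ be a $0$-good filter on $\kappa$. The names $\dot X_\eta$ can be chosen so that $W[G_{\kappa^+}]$ satisfies $(*)_\kappa$ and has an ultrafilter $U\supseteq\mathcal H$ such that:

(i) every $\tau_2$-open member of $U$ belongs to $\mathcal F_2(\kappa)$;

(ii) $\mathcal F_{m+1}(\kappa)\subseteq U$ for every $m<N$.

*Proof.* We build an increasing sequence of reflexive ultrafilters $U_\eta$ of $W[G_\eta]$, each consisting of $\eta$-large sets. By Lemma 3.6, it suffices at each stage to specify a good filter containing the earlier ultrafilters. Start with $\mathcal H$. At limits, the earlier ultrafilters generate a good filter by Lemma 3.5(c).

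Use bookkeeping to present each pair $(m,X)$, with $m<\omega$ and $X\subseteq\kappa$ in the final model, at cofinally many stages. Suppose $(m,X)$ is presented at stage $\eta$.

*Case 1: $m=1$, and $X\in U_\eta$ is $\tau_2$-open.* Put $X_\eta=X$. By Lemma 3.5(d), applied to the sets $Z\cap X$ for $Z\in U_\eta$, the filter generated by $U_\eta$ is $(\eta+1)$-good.

*Case 2: $m\ge2$, $m+1<N$, and $X\in U_\eta$ is $\tau_{m+1}$-open.* Put $X_\eta=\emptyset$, and let $Y$ be the Cohen set added. The set $X'=X\cap d_{m+1}X$ belongs to $U_\eta$. In $W[G_\eta]$, use Lemma 2.1(a) to choose, for each $\alpha\in X'$, a set $Y_\alpha\subseteq\alpha$ with $\alpha\in d_mY_\alpha\subseteq X$. Put $Y_\alpha=\emptyset$ for other $\alpha$. Define
$$O=d_mY\cap\operatorname{int}_{\tau_2}\big(X\cup(\kappa\setminus d_mY)\big).\tag{5}$$
This set is $\tau_{m+1}$-open and is contained in $X$.

Suppose $\alpha\in X'$ and $\alpha\notin d_2(Y\mathbin\triangle Y_\alpha)$. Then $Y$ and $Y_\alpha$ agree on a punctured $\tau_2$-neighbourhood of $\alpha$. Since $m\ge2$, the sets $d_mY$ and $d_mY_\alpha$ agree on a $\tau_2$-neighbourhood of $\alpha$. Therefore $\alpha\in O$.

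By Lemma 3.5(e), $Z\cap O$ is $(\eta+1)$-large for every $Z\in U_\eta$. Moreover, with $k'=\max(k,m+1)$, we have
$$(Z\cap O)^{k,r}\supseteq Z^{k',r}\cap O.$$
So $U_\eta\cup\{O\}$ generates an $(\eta+1)$-good filter, which we use at this stage.

*Case 3: otherwise.* Put $X_\eta=\emptyset$. By Lemma 3.5(e), $U_\eta$ generates an $(\eta+1)$-good filter.

Now $U=\bigcup_\eta U_\eta$ is a reflexive ultrafilter in the final model. Every stationary $S$ lies in some $W[G_\eta]$ and is stationary there, so $d_1S\in U$ by Lemma 3.5(b). In particular, $U$ contains all clubs and $I\cap\kappa$, and $\mathcal F_2(\kappa)\subseteq U$.

If $X\in U$ is $\tau_2$-open, then $X=X_\eta$ cofinally often. For such $\eta$, the set $C_\eta$ is stationary in $W[G_{\eta+1}]$ and remains so. Since $d_1C_\eta\cap\kappa\subseteq X$, this proves (i). Also $X_\eta=\emptyset$ cofinally often. As $\mathcal F_2(\kappa)\subseteq U$, Lemma 3.3 gives $(*)_\kappa$.

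For (ii), it suffices to prove by induction on $m<N$ that, for $A\subseteq\kappa$,
$$\kappa\in d_mA\iff d_mA\in U.\tag{6}$$
The induction hypothesis gives $\mathcal F_m(\kappa)\subseteq U$. If $\kappa\notin d_mA$, then $d_mA$ is $\mathcal F_m(\kappa)$-null by (1), so $d_mA\notin U$.

The other direction is already known for $m\le1$. Suppose $m\ge2$ and $d_mA\notin U$. By reflexivity, the $\tau_m$-open set $X=\kappa\setminus(A\cup d_mA)$ belongs to $U$. We must show $X\in\mathcal F_m(\kappa)$.

For $m=2$, this is (i). For $m>2$, the task $(m-1,X)$ put into $U$ a set $d_{m-1}Y\cap O'\subseteq X$ as in (5), where $O'$ is $\tau_2$-open. By induction, $\kappa\in d_{m-1}Y$. By (i), $O'\in\mathcal F_2(\kappa)$. Hence $X\in\mathcal F_m(\kappa)$. ∎

## 4. Proof of Theorem A

Throughout this section, $o$ is computed in $V$. Use an Easton-support iteration $\langle\mathbb R_\kappa:\kappa\le\mu+1\rangle$ that is nontrivial only at Mahlo cardinals. At a Mahlo $\kappa$, force with an instance of $\mathbb P_{\kappa^+}$ from Section 3.

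This iterand is $\kappa$-strategically closed, $\kappa^+$-c.c., and of size $\kappa^+$. The standard analysis of Easton iterations [Cu] shows that cofinalities, GCH and Mahlo cardinals are preserved. It also gives the following for Mahlo $\kappa$:

* $\mathbb R_\kappa\subseteq V_\kappa$ is $\kappa$-c.c.;
* the iteration from stage $\kappa$ on is $\kappa$-strategically closed;
* the iteration after stage $\kappa$ does not change $V_{\kappa+1}$.

**Claim.** A weakly compact $Z\subseteq\kappa$ remains weakly compact after forcing with $\mathbb R_\kappa$.

Suppose $p$ forces a $\Pi^1_1$ statement $\varphi(\dot B)$, where $\dot B\subseteq V_\kappa$. This forcing assertion is $\Pi^1_1$ over $(V_\kappa,\in,\mathbb R_\kappa,\dot B)$. By the chain condition, for all Mahlo $\alpha$ in a club, $\dot B\cap V_\alpha$ is an $\mathbb R_\alpha$-name for the part of $\dot B$ of rank below $\alpha$. So for some Mahlo $\alpha\in Z$, the condition $p$ lies in $\mathbb R_\alpha$ and forces there that $\varphi$ holds at $\alpha$. Lemma 2.3 shows that the remaining forcing preserves this. The claim follows.

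We arrange by induction that each Mahlo $\alpha$ satisfies, after its own stage,
$$(*)_\alpha\quad\text{and}\quad\rho_{n+2}(\alpha)=\ell^n(o(\alpha))\text{ for all }n.\tag{7}$$
Let $\kappa$ be Mahlo, and let $W$ be the extension by $\mathbb R_\kappa$.

**Suppose $o(\kappa)=0$.** Let every $X\subseteq\kappa$ occur cofinally often as $X_\eta$. Lemma 3.3 gives $(*)_\kappa$. When $X_\eta$ is the stationary set of non-Mahlo inaccessibles, $C_\eta$ is stationary and
$$d_1C_\eta\cap\kappa\subseteq C_\eta\cap d_1I=\emptyset.$$
So $\kappa$ is $\tau_2$-isolated, and (7) holds.

**Suppose $o(\kappa)>0$.** Put $\gamma_n=\ell^n(o(\kappa))$. Choose $N$ with $2\le N\le\omega$ such that $\gamma_n>0$ exactly when $n+1<N$. For $x<\gamma_0$, put
$$H_x=\{\alpha<\kappa:\alpha\text{ is Mahlo and }o(\alpha)=x\},\qquad H=\bigcup_{x<\gamma_0}H_x.$$
By (7), $H$ is $\tau_2$-open. By (7) and (2), the $\tau_2$-closure of $H_x$ contains all Mahlo members of $K_x^V\cap\kappa$. The claim and Lemma 2.2 show that $H_x$ is weakly compact in $W$.

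Let $\mathcal H$ be generated by the sets
$$Z=H\cap\bigcap_{n\le j}\{\rho_{n+2}\ge\beta_n\},\qquad\text{where }j+1<N\text{ and }\beta_n<\gamma_n.$$
We check that $\mathcal H$ is $0$-good. If $N=2$, it suffices to note that $Z\supseteq H_{\beta_0}$.

Otherwise we must show that each $Z^{k,r}$ is weakly compact. By increasing $j$ or $k$, we may assume $k=j+1\ge2$. Put
$$O=H\cap\bigcap_{n<j-1}\{\rho_{n+2}>\beta_n\},\qquad \delta_r=\beta_{j-1}+\omega^{\beta_j}\cdot(r+1),\qquad Z_r=O\cap\{\rho_k=\delta_r\}.$$
Since $\ell(\delta_r)=\beta_j$, (7) gives $Z_r\subseteq Z$. Since $O$ is $\tau_k$-open, (2) gives $Z_{r+1}\subseteq d_kZ_r$. By induction, $Z_r\subseteq Z^{k,r}$.

Define $x_{j-1}=\delta_r$ and $x_n=\beta_n+\omega^{x_{n+1}}$ for $n<j-1$. Each $\gamma_n$ is a multiple of $\omega^{\gamma_{n+1}}$, so $\beta_n+y<\gamma_n$ whenever $y<\omega^{\gamma_{n+1}}$. Downward induction gives $x_n<\gamma_n$. Also $\ell^n(x_0)=x_n$ for $n<j$. Hence $H_{x_0}\subseteq Z_r$, and $Z^{k,r}$ is weakly compact.

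Apply Proposition 3.7. If $\beta<\gamma_n$, then
$$\{\rho_{n+2}\ge\beta\}\in U\supseteq\mathcal F_{n+2}(\kappa),$$
so $\rho_{n+2}(\kappa)>\beta$. Thus $\rho_{n+2}(\kappa)\ge\gamma_n$ for all $n$. By Proposition 3.7(i), $H\in\mathcal F_2(\kappa)$, so $\rho_2(\kappa)=\gamma_0$. Lemma 2.1(b) now gives $\rho_{n+2}(\kappa)=\gamma_n$ by induction on $n$. This establishes (7) at $\kappa$. ∎

## 5. Lower bounds

### 5.1. Countable completeness

Fix a regular uncountable $\mu$. In Cody's definition, $F_\zeta(\alpha)=\zeta$ for $\zeta<\mu$. For $\mu\le\zeta<\mu^+$, we have $F_\zeta(\alpha)=b_\zeta[\alpha]$, where $b_\zeta:\mu\to\zeta$ is a fixed bijection. For limit $\alpha<\mu$, the filter $\mathcal F_\zeta(\alpha)$ is generated by the tails and the sets
$$d_\eta A\quad\text{with }\eta\in F_\zeta(\alpha)\text{ and }\alpha\in d_\eta A.$$
As before, $\alpha\in d_\zeta A$ means that $A$ is positive for this filter. By [C, Lemma 6.5 and Corollary 6.6], $d_\zeta$ is the derivative of a topology $\tau_\zeta$, and (1) holds. For $\zeta<\mu$, this is Bagaria's topology.

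Fix $1\le\xi<(\mu^+)^L$. If $\xi<\mu$, put $F(\alpha)=\xi+2$ and $E=\mu\setminus(\xi+2)$. Otherwise put $F(\alpha)=b[\alpha]$, where $b:\mu\to\xi+2$ is a constructible bijection, and choose a club $E$ on which $\alpha\subseteq F(\alpha)$ and the conditions below hold. In both cases, for $\alpha\in E$:

* $F(\alpha)$ contains $0$ and $\xi$, and is closed under immediate predecessors;
* $F(\alpha)$ is closed under $\zeta\mapsto\zeta+1$ and $\zeta\mapsto\zeta+\omega$, whenever the value is below $\xi+2$;
* if $\zeta\in F(\alpha)$ has cofinality $\omega$, then $F(\alpha)\cap\zeta$ is cofinal in $\zeta$;
* $F_\zeta(\alpha)=F(\alpha)\cap\zeta$ for every $\zeta\in F(\alpha)$.

Thus, for $\alpha\in E$, the filters $\mathcal F_\zeta(\alpha)$ increase with $\zeta\in F(\alpha)$. We use the constructible canonical functions $f_\zeta(\alpha)=\operatorname{ot}(F(\alpha)\cap\zeta)$.

Put $E^*=d_1E$, and let $\alpha\in E^*$. Then $E\in\mathcal F_1(\alpha)$ and $E^*\in\mathcal F_2(\alpha)$. Every countable subset of $F(\alpha)$ lies in $F(\beta)$ for a tail of $\beta<\alpha$.

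Call $B\subseteq\alpha$ *$\zeta$-closed* if $d_\zeta B\cap\alpha\subseteq B$. For $\zeta\le\xi$ in $F(\alpha)$, the filter $\mathcal F_{\zeta+1}(\alpha)$ has a base of $\zeta$-closed sets. Indeed, it has a base of sets
$$E\cap(\beta_0,\alpha)\cap\bigcap_{l<r}d_{\zeta_l}A_l,$$
where $\zeta_l\le\zeta$ and $\zeta,\zeta_l\in F(\beta_0)$. These are $\zeta$-closed by (1) and the monotonicity of the filters.

Improper filters count as $\sigma$-complete.

**Lemma 5.1.** Let $\alpha\in E^*$.

(a) If $\lambda\in F(\alpha)$ is a limit and $\operatorname{cf}f_\lambda(\alpha)=\omega$, then $\mathcal F_{\lambda+1}(\alpha)$ is $\sigma$-complete.

(b) If $\zeta<\eta$ are in $F(\alpha)$ and $\mathcal F_\eta(\alpha)$ is proper and $\sigma$-complete, then $\mathcal F_{\zeta+1}(\alpha)$ is $\sigma$-complete.

*Proof.* (a) Assume the filter is proper. Let $B_0\supseteq B_1\supseteq\cdots$ be $\lambda$-closed members of it. Choose $\langle\lambda_n\rangle$ increasing and cofinal in $F(\alpha)\cap\lambda$, and put
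$$Y_n=B_n\setminus d_{\lambda_n}B_n,\qquad Y=\bigcup_nY_n.$$
By (1), $Y_n$ is $\mathcal F_{\lambda_n}(\alpha)$-positive. Hence $Y$ is positive for $\mathcal F_\lambda(\alpha)=\bigcup_n\mathcal F_{\lambda_n}(\alpha)$. So $d_\lambda Y\in\mathcal F_{\lambda+1}(\alpha)$.

Let $\beta\in E\cap d_\lambda Y\cap\alpha$ be large enough that $F(\beta)$ contains $\lambda$ and all $\lambda_n$. Each $Y_n$ is $\mathcal F_\lambda(\beta)$-null, because either $B_n$ is $\mathcal F_{\lambda_n}(\beta)$-null or $d_{\lambda_n}B_n\in\mathcal F_\lambda(\beta)$. Since
$$Y\subseteq Y_0\cup\dots\cup Y_{n-1}\cup B_n,$$
we get $\beta\in d_\lambda B_n$, and hence $\beta\in B_n$, for every $n$. Thus $\bigcap_nB_n\in\mathcal F_{\lambda+1}(\alpha)$.

(b) Let $B$ be a countable intersection of $\zeta$-closed members of $\mathcal F_{\zeta+1}(\alpha)$. Then $B\in\mathcal F_\eta(\alpha)$, so $\alpha\in d_\zeta B$. Hence $B\supseteq d_\zeta B\cap\alpha\in\mathcal F_{\zeta+1}(\alpha)$. ∎

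Call $\alpha\in E^*$ *tame* if, for each $\zeta\in F(\alpha)$ with $1\le\zeta\le\xi$, at least one of $\mathcal F_\zeta(\alpha)$ and $\mathcal F_{\zeta+1}(\alpha)$ is $\sigma$-complete.

**Lemma 5.2.** If $\xi=1$ or $\xi$ is exact, then every $\tau_\xi$-nonisolated $\alpha\in E^*$ is tame.

*Proof.* For $\xi=1$, use the club filter. Suppose $\xi$ is exact. Given $\zeta<\xi$ in $F(\alpha)$, there is $\lambda\in F(\alpha)$ of cofinality $\omega$ with $\zeta\le\lambda<\xi$: take the predecessor of $\xi$, or $\zeta+\omega$. By Lemma 5.1, $\mathcal F_{\zeta+1}(\alpha)$ is $\sigma$-complete.

At a limit $\zeta\le\xi$ in $F(\alpha)$, either Lemma 5.1(a) applies, or $\mathcal F_\zeta(\alpha)$ is the union of a chain of $\sigma$-complete filters whose length has uncountable cofinality. ∎

The next lemma replaces normality.

**Lemma 5.3.** Assume there is no measurable cardinal. Let $\alpha$ be tame, let $\zeta\in F(\alpha)$ with $1\le\zeta\le\xi$, and let $A\subseteq\alpha$ satisfy $\alpha\in d_{\zeta+1}A$. Every function $h$ on $A$ that is locally constant in the relative $\tau_\zeta$-topology is constant outside an $\mathcal F_{\zeta+1}(\alpha)$-null set.

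*Proof.* For $u\subseteq\operatorname{ran}h$, put $A_0=h^{-1}[u]$ and $A_1=A\setminus A_0$. Local constancy gives
$$A\cap d_\zeta A_0\cap d_\zeta A_1=\emptyset.$$
Since $\alpha\in d_{\zeta+1}A$, one of $A_0,A_1$ is $\mathcal F_\zeta(\alpha)$-null. So the image of $\mathcal F_\zeta(\alpha){\restriction}A$ under $h$ is an ultrafilter. It equals the image of $\mathcal F_{\zeta+1}(\alpha){\restriction}A$, which is a proper filter containing it. By tameness it is $\sigma$-complete, and therefore principal. ∎

### 5.2. Comparison with indescribability in $L$

We use Cody's $\Pi^1_\zeta$ formulas. Successor levels add a finite block of second-order quantifiers, and limit levels are conjunctions of formulas of all lower levels. The restriction $\varphi|_\beta$ cuts second-order parameters to $V_\beta$ and commutes with quantifiers and negation. At limits it retains the conjuncts selected by a filtration [C, Definition 3.2].

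In this subsection, formulas are constructible and their truth is evaluated in $L$. Let $\alpha\in E$ be inaccessible in $L$, and let $\zeta\le\xi$ be in $F(\alpha)$. Working in $L$, let $\mathcal G_\zeta(\alpha)$ be the filter generated by the clubs and the sets
$$\|\varphi\|=\{\beta<\alpha:\beta\text{ is inaccessible and }\varphi|_\beta\text{ is true in }V_\beta\},$$
where $\varphi$ is a true $\Pi^1_{f_\zeta(\alpha)}$ sentence over $V_\alpha$. For $\zeta=0$, this is the club filter restricted to inaccessibles. For $\zeta>0$, it is the indescribability filter, and is proper exactly when $\alpha$ is $\Pi^1_{f_\zeta(\alpha)}$-indescribable.

We apply the following results of [C] inside $L$.

**(I1)** The filters $\mathcal G_\zeta(\alpha)$ are normal or improper, and increase with $\zeta$ [C, Theorem 5.6 and Corollary 5.15]. Consequently, true $\Sigma^1_{f_\zeta(\alpha)}$ sentences also reflect on a set in $\mathcal G_\zeta(\alpha)$: inductively, fix a witness or a true disjunct.

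**(I2)** Let $\varphi$ have level $f_\zeta(\alpha)$. For all inaccessible $\beta$ in a club of $\alpha$, the formula $\varphi|_\beta$ has level $f_\zeta(\beta)$, and $(\varphi|_\beta)|_\gamma=\varphi|_\gamma$ for all inaccessible $\gamma$ in a club of $\beta$ [C, Lemma 3.8 and Proposition 5.12]. If $\zeta$ is a limit, index the conjuncts as $\varphi=\bigwedge_{\eta\in F(\alpha)\cap\zeta}\varphi_\eta$. Then we may also require
$$\varphi|_\beta=\bigwedge_{\eta\in F(\beta)\cap\zeta}\varphi_\eta|_\beta.$$

The indexing in (I2) is legitimate because $\langle F(\beta)\cap\zeta:\beta<\alpha\rangle$ is a constructible filtration of $F(\alpha)\cap\zeta$, and any two such filtrations agree on a club.

**Proposition 5.4.** Assume there is no measurable cardinal. Let $\Sigma$ be the set of tame ordinals that are inaccessible in $L$. If $\alpha\in\Sigma$, $\zeta\le\xi$ is in $F(\alpha)$, and $B\in\mathcal G_\zeta(\alpha)$, then
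$$\alpha\notin d_{\zeta+1}(\Sigma\setminus B).$$

*Proof.* Induct on $\zeta$, for all $\alpha$ simultaneously. Constructible clubs are clubs, which settles $\zeta=0$.

For $\zeta>0$, it suffices to treat $B=\|\varphi\|$ with $\varphi$ true. Suppose that $A=(\Sigma\cap\alpha)\setminus B$ is $\mathcal F_{\zeta+1}(\alpha)$-positive. Intersect $A$ with a club so that, for $\beta\in A$, we have $\zeta\in F(\beta)$ and (I2) applies. In particular, $\varphi|_\beta$ is false for $\beta\in A$.

**Limit case.** By a diagonal intersection in $L$, we may assume that (I2) applies at each $\beta\in A$ to every $\varphi_\eta$ with $\eta\in F(\beta)\cap\zeta$. Let $h(\beta)$ be the least such $\eta$ for which $\varphi_\eta|_\beta$ is false.

Fix $\beta\in A$ and put $\eta=h(\beta)$. By (I1) and (I2), for $\mathcal G_\eta(\beta)$-almost all $\gamma$:

* $\eta\in F(\gamma)$ and $\varphi_\eta|_\gamma$ is false;
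* $\varphi_{\eta'}|_\gamma$ is true for all $\eta'\in F(\gamma)\cap\eta$.

For such $\gamma\in A$, we have $h(\gamma)=\eta$. The induction hypothesis at $\beta$ therefore shows that $h$ is locally constant on $A$ in $\tau_\zeta$.

By Lemma 5.3, a single true conjunct $\varphi_\eta$ fails to reflect on an $\mathcal F_{\zeta+1}(\alpha)$-positive subset of $\Sigma$. This contradicts the induction hypothesis for $\eta$ at $\alpha$.

**Successor case, $\zeta=\eta+1$.** Write $\varphi$ as $\forall X\,\neg\psi(X)$, with $\psi$ of class $\Pi^1_{f_\eta(\alpha)}$. A finite tuple of variables is treated in the same way. For $\beta\in A$, define:

* $X_\beta$, the $<_L$-least subset of $L_\beta$ satisfying $\psi|_\beta$;
* $M_\beta=L_\delta$, where $\delta>\beta$ is the least limit ordinal with $X_\beta\in L_\delta$;
* $T_\beta=\{(\chi,x):\chi\text{ is a first-order formula},\ x\in L_\beta,\ M_\beta\models\chi(\beta,X_\beta,x)\}\subseteq L_\beta$.

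By condensation and the minimality of $\delta$, every element of $M_\beta$ is definable there from $\beta$, $X_\beta$ and elements of $L_\beta$.

We claim that, for $\beta\in A$,
$$\beta\notin d_\zeta\{\gamma\in A\cap\beta:T_\gamma\ne T_\beta\cap L_\gamma\}.\tag{8}$$

Let $H_\gamma$ be the Skolem hull of $L_\gamma\cup\{\beta,X_\beta\}$ in $M_\beta$. These hulls form a constructible filtration of $M_\beta$. For club many $\gamma$, we have $H_\gamma\cap L_\beta=L_\gamma$. Then $H_\gamma$ collapses to a level $L_{\bar\delta}$, sending $\beta$ to $\gamma$ and each of its elements $Y\subseteq L_\beta$ to $Y\cap L_\gamma$.

By (I1) and (I2), for $\mathcal G_\eta(\beta)$-almost all such $\gamma$:

* $X_\beta\cap L_\gamma$ satisfies $\psi|_\gamma$;
* $Y\cap L_\gamma$ does not satisfy $\psi|_\gamma$ whenever $Y\in H_\gamma$, $Y\subseteq L_\beta$ and $Y<_LX_\beta$.

Suppose also that $\gamma\in A$. Since $L_{\bar\delta}$ is an initial segment of $<_L$, it follows that $X_\gamma=X_\beta\cap L_\gamma$. Elementarity transfers the minimality of $\delta$, so $L_{\bar\delta}=M_\gamma$. Hence $T_\gamma=T_\beta\cap L_\gamma$. The induction hypothesis for $\eta$ at $\beta$ now gives (8).

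By (8), for each $x\in L_\alpha$ the truth value of "$x\in T_\beta$" is a locally constant function of $\beta\in A$. By Lemma 5.3, it is constant almost everywhere. Let $T\subseteq L_\alpha$ be the set of $x$ for which that value is true.

Let $h(\beta)$ be the $<_L$-least element of $(T\cap L_\beta)\mathbin\triangle T_\beta$, or a special symbol if there is none. By (8), $h$ is also locally constant, and so is constant almost everywhere. By the definition of $T$, this constant cannot be any $x\in L_\alpha$. Therefore
$$A'=\{\beta\in A:T_\beta=T\cap L_\beta\}$$
is $\mathcal F_{\zeta+1}(\alpha)$-positive.

For $\beta<\beta'$ in $A'$, agreement of the theories gives an elementary embedding $M_\beta\to M_{\beta'}$. It fixes $L_\beta$ pointwise and sends $(\beta,X_\beta)$ to $(\beta',X_{\beta'})$. These embeddings commute. Their direct limit is well-founded, since $A'$ is cofinal in $\alpha$ and $\operatorname{cf}\alpha>\omega$. By condensation, its transitive collapse is a level of $L$.

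The common image of the sets $X_\beta$ is $X=\bigcup_{\beta\in A'}X_\beta$. Thus $X\in L$, and $X\cap L_\beta=X_\beta$ for $\beta\in A'$.

Since $\varphi$ is true, so is $\neg\psi(X)$. By (I1) and the induction hypothesis, this sentence reflects to all members of $\Sigma\cap\alpha$ outside an $\mathcal F_\zeta(\alpha)$-null set. Some $\beta\in A'$ therefore satisfies $\neg\psi|_\beta(X_\beta)$, a contradiction. ∎

**Lemma 5.5** (cf. [M]). If $\alpha$ is regular and $\tau_2$-nonisolated, then $\alpha$ is inaccessible in $L$, and the $L$-inaccessibles below $\alpha$ form a set in $\mathcal F_2(\alpha)$.

*Proof.* Jensen's global square [J] assigns to each $L$-singular limit ordinal $\beta$ a club $D_\beta\subseteq\beta$ of order type less than $\beta$. Each limit point $\gamma<\beta$ of $D_\beta$ is $L$-singular and satisfies $D_\gamma=D_\beta\cap\gamma$.

By Fodor's lemma, there is a stationary $S\subseteq\alpha$ consisting either of $L$-regular cardinals, or of $L$-singular limit ordinals $\gamma$ with a fixed value of $\operatorname{ot}D_\gamma$. At most one limit point of any $D_\beta$ below $\beta$ lies in $S$. So $d_1S\in\mathcal F_2(\alpha)$ consists of $L$-regular cardinals. This set is unbounded, so $\alpha$ is inaccessible in $L$. Intersect it with the club of limit cardinals of $L$. ∎

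### 5.3. Proofs of the remaining results

Suppose first that a measurable cardinal exists. Then $0^\#$ exists, so each uncountable cardinal $\alpha$ is the critical point of an elementary $j:L\to L$. The calculation $j(\varphi)|_\alpha=\varphi$ of [C, Lemma 3.5] applies to $j$. As in [C, Proposition 3.10], $\alpha$ is then $\Pi^1_\zeta$-indescribable in $L$ for every $\zeta<(\alpha^+)^L$. So, when proving lower bounds at regular cardinals, we may assume there is no measurable cardinal.

**Proof of Theorem C.** For (1), let $\alpha$ be the given cardinal and take $\mu=\alpha^+$. Lemma 2.1(c) gives $\xi<\alpha$. Thus $\alpha\in E^*$ and $f_\xi(\alpha)=\xi$.

For (2), let $\alpha$ be a limit point of $E$ that is nonisolated in $\tau_{\xi+1}$. Since $\alpha\subseteq F(\alpha)$, it is nonisolated in $\tau_\zeta$ for all $\zeta<\alpha$. By Lemma 2.1(c), it is regular, and again $\alpha\in E^*$.

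In both cases, Lemmas 5.2 and 5.5 give $\alpha\in\Sigma$. They also give $\Sigma\in\mathcal F_{\xi+1}(\alpha)$, since this filter contains $E^*$, the set $d_\xi(\mu)$, and the $L$-inaccessibles. Thus $\alpha\in d_{\xi+1}\Sigma$. By Proposition 5.4, $\emptyset\notin\mathcal G_\xi(\alpha)$. So $\alpha$ is $\Pi^1_{f_\xi(\alpha)}$-indescribable in $L$. ∎

**Proof of Corollary D.** Given $\xi<(\mu^+)^L$, choose an exact $\xi'$ with $\max(\xi,\mu)<\xi'<(\mu^+)^L$. By Theorem C(2), $S_{\xi'}^L$ is stationary in $V$, and hence in $L$. Since $f_\xi\le f_{\xi'}$ on a club, $S_\xi^L$ is stationary too. The other direction of the equiconsistency is Cody's theorem. ∎

**Proof of Theorem B.** For the lower bound, let $\kappa$ be nonisolated in $\tau_{n+2}$. By Lemma 2.1(c), we may take $\kappa$ regular. By Lemma 2.1(b), $\rho_m(\kappa)\ge\omega^{\rho_{m+1}(\kappa)}$ whenever $\rho_{m+1}(\kappa)>0$. Hence $\rho_2(\kappa)\ge e_n$.

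Apply Proposition 5.4 with $\xi=1$ and $\mu=\kappa^+$. Here $\Sigma$ consists of the $L$-inaccessibles of uncountable cofinality. By Lemma 5.5, there is a $\tau_2$-open $O\subseteq\Sigma$ containing $\kappa$. We show by induction on $\gamma$ that
$$O\cap\{\rho_2\ge\gamma\}\subseteq K^L_\gamma.$$
If $\alpha$ belongs to the left side and $\beta<\gamma$, then
$$\alpha\in d_2\big(O\cap\{\rho_2\ge\beta\}\big)\subseteq d_2(\Sigma\cap K^L_\beta).$$
By Proposition 5.4, $\alpha\setminus K_\beta^L\notin\mathcal G_1(\alpha)$. That is, $K_\beta^L\cap\alpha$ is weakly compact in $L$, as required.

Thus $o^L(\kappa)\ge e_n$. If $\kappa$ is nonisolated in $\tau_\omega$, this holds for every $n$, and $o^L(\kappa)\ge\varepsilon_0$.

For the upper bound, suppose some $\kappa$ has $o(\kappa)\ge\gamma$, where $\gamma$ is $e_n$ or $\varepsilon_0$. Weakly compact sets are $\mathcal F_2$-positive, so $\rho_2(\kappa)\ge\gamma$ by induction. The preceding argument gives $o^L(\kappa)\ge\gamma$.

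Work in $L$ and replace $\kappa$ by the least member of $K_\gamma$, so that $o(\kappa)=\gamma$. Apply Theorem A. If $\gamma=e_n$, then $\rho_{n+2}(\kappa)=\ell^n(e_n)=1$ in the extension. If $\gamma=\varepsilon_0$, then $\rho_{m+2}(\kappa)=\varepsilon_0$ for every $m$. In that case $\mathcal F_\omega(\kappa)=\bigcup_m\mathcal F_m(\kappa)$ is proper, so $\kappa$ is nonisolated in $\tau_\omega$. ∎

## References

[B] J. Bagaria, *Derived topologies on ordinals and stationary reflection*, Trans. Amer. Math. Soc. 371 (2019), 1981–2002.

[BC] J. Bagaria and B. Cody, *Hypersquares*, arXiv:2612.10098.

[BMM] J. Bagaria, M. Magidor and S. Mancilla, *The consistency strength of hyperstationarity*, J. Math. Log. 20 (2020).

[BMS] J. Bagaria, M. Magidor and H. Sakai, *Reflection and indescribability in the constructible universe*, Israel J. Math. 208 (2015), 1–11.

[BG] L. Beklemishev and D. Gabelaia, *Topological completeness of the provability logic GLP*, Ann. Pure Appl. Logic 164 (2013), 1201–1223.

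[BW] H. Brickhill and P. D. Welch, *Generalisations of stationarity, closed and unboundedness, and of Jensen's □*, Ann. Pure Appl. Logic 174 (2023), 103272.

[C] B. Cody, *Higher indescribability and derived topologies*, arXiv:2102.09598.

[Cu] J. Cummings, *Iterated forcing and elementary embeddings*, in Handbook of Set Theory, Springer, 2010.

[H] A. Hellsten, *Diamonds on large cardinals*, dissertation, University of Helsinki, 2003.

[HL] Y. Hayut and C. Lambie-Hanson, *Simultaneous stationary reflection and square sequences*, J. Math. Log. 17 (2017).

[J] R. B. Jensen, *The fine structure of the constructible hierarchy*, Ann. Math. Logic 4 (1972), 229–308.

[K] K. Kunen, *Saturated ideals*, J. Symbolic Logic 43 (1978), 65–76.

[M] M. Magidor, *Reflecting stationary sets*, J. Symbolic Logic 47 (1982), 755–771.

[MS] A. Mekler and S. Shelah, *The consistency strength of "every stationary set reflects"*, Israel J. Math. 67 (1989), 353–366.

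[S] W. Sun, *Stationary cardinals*, Arch. Math. Logic 32 (1993), 429–442.
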